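\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remit}[theorem]{Remark}
\newenvironment{rem}{\begin{remit}\rm}{\end{remit}}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liet}{\mathfrak t}
\newcommand{\lieh}{\mathfrak h}
\newcommand{\liel}{\mathfrak l}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Abelian representations of knot groups]{Deformations of abelian representations of knot groups in compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

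\begin{abstract}
Herald and Heusener--Kroll showed that an abelian $SU(2)$ representation of a knot group is a limit of irreducible ones wherever the Levine--Tristram signature jumps. We extend this theorem to regular abelian representations in every compact connected semisimple Lie group, by expressing the algebraic number of nearby irreducible representations as a polynomial in the jumps. We also show that if the Alexander polynomial has a root of odd multiplicity on the unit circle, then the knot group has a representation with dense image in $SU(n)$ for every $n$. An example in $SU(3)$ shows that our criterion cannot be replaced by a condition on the Alexander polynomial, even when its roots are simple.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in an integral homology $3$-sphere, with group $\pi$ and Alexander polynomial $\Delta$, and let $G$ be a compact connected semisimple Lie group with maximal torus $T$. Each $x\in T$ determines an abelian representation $\rho_x:\pi\to G$ sending a meridian to $x$. Our subject is the problem of deciding when $\rho_x$ is a limit of irreducible\footnote{A representation is called irreducible if its centraliser is finite. For $SU(n)$ this is the usual notion.} representations. When $G=SU(2)$, Frohman and Klassen \cite{FK} showed that this happens if the ratio of the eigenvalues of $x$ is a simple root of $\Delta$. Following Lin's count of representations in terms of the signature \cite{Lin}, Herald \cite{Herald} and Heusener and Kroll \cite{HK} proved that it is enough for the Levine--Tristram signature to jump at this ratio. The count has since been extended to links \cite{BC} and to $SL(2,\RR)$ \cite{DR}.

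Less is known in higher rank, where there are representations which are reducible without being abelian. The $SU(n)$ Casson--Lin invariants of Boden and Harper \cite{BH} are defined for links, in a setting which excludes reducibles, and Frohman's invariants of fibred knots \cite{Frohman} exclude them by a condition on the longitude. Other irreducible $SU(n)$ representations come from metabelian ones and their deformations \cite{BF}. The higher rank theorems on deforming reducible representations which are known to us (see \cite{BA,BAH,HP}) assume that the relevant roots are simple, and mostly concern complex groups.

Here we treat every $G$, with no restriction on multiplicities. Let $s(\omega)$ be half the jump of the signature at $\omega$. For regular $x$ we compute the algebraic number of irreducible representations on a slice near $\rho_x$, and deduce that $\rho_x$ is a limit of irreducible representations whenever the rational function
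\begin{equation}\label{R}
R_x=\sum_B\ \prod_{\alpha\in B}\frac{s(x^\alpha)}{\alpha}
\end{equation}
on the Lie algebra $\liet$ of $T$ is not zero (Theorem \ref{main}). The sum is over the sets $B$ of positive roots which are bases of $\liet^*$. For $x=\diag(x_1,\dots,x_n)\in SU(n)$ the condition is that, for some ordering of the eigenvalues,
$$\prod_{i=1}^{n-1}\ \sum_{j>i}s(x_i/x_j)\neq0$$
(Theorem \ref{sun}); when $n=2$ this is the theorem of \cite{Herald,HK}. We then obtain representations with dense image. They exist in $SU(n)$ for all $n$ if $\Delta$ has a root of odd multiplicity on the unit circle (Theorem \ref{odd}). They exist in every $G$ if $\Delta$ is square-free and has a root on the unit circle which is not a root of unity (Theorem \ref{dense}).

Our count is a local one, and we do not construct a global Casson--Lin invariant. Nor is the condition $R_x\ne0$ necessary for an individual knot. However when it fails the answer need not be determined by the Seifert matrix at all, and the obvious $SU(3)$ analogue of the Frohman--Klassen theorem is false (Theorem \ref{sharp}).

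The proofs use two known devices. One is to evaluate characteristic classes on a quotient at a small regular value of a moment map, in place of the singular quotient at $0$ (cf. \cite{JK,JKKW}). The other is to add auxiliary parameters which are forced to vanish by a conservation law, as in the deduction of the Lyapunov centre theorem from Hopf bifurcation (cf. \cite{AY,IV}).

In \S2 we compute an Euler number on a torus quotient. \S3 sets up the equations for representations of $\pi$ and relates their linear parts to the signature, and in \S4 these ingredients are combined to give the count. \S5 is concerned with dense representations, for which we also have to allow $x$ to have repeated eigenvalues. The group $SU(3)$ is examined more closely in \S6.

\section{Euler numbers on torus quotients}

Let $r=\dim T$, and use an invariant inner product on the Lie algebra $\lieg$ of $G$ to identify $\liet$ with $\liet^*$. Roots are regarded as real linear functions on $\liet$, and $x\mapsto x^\alpha$ is the character with $(\exp X)^\alpha=e^{i\alpha(X)}$. Thus $x$ is regular if $x^\alpha\ne1$ for all roots $\alpha$. We choose positive roots and write $\lieg=\liet\oplus\bigoplus_{\alpha>0}\lieg_\alpha$, identifying each plane $\lieg_\alpha$ isometrically with $\CC$ so that $x$ acts on it by $x^\alpha$. For an integer $g\geq1$ this gives
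$$\lieg^{2g}=\liet^{2g}\oplus V,\qquad V=\bigoplus_{\alpha>0}\CC^{2g},$$
and we denote the components of $v\in\lieg^{2g}$ by $v_{\liet}$ and $v_\alpha$. The {\em support} of $v$ is the set of $\alpha>0$ with $v_\alpha\ne0$. The action of $T$ on $V$ has a proper moment map
$$\mu_T(v)=\sum_{\alpha>0}|v_\alpha|^2\alpha .$$

Call $\xi\in\liet^*$ {\em generic} if it lies in no proper subspace spanned by roots. In this case the support of every point of $\mu_T^{-1}(\xi)$ spans $\liet^*$, so its stabiliser is finite, and the quotient of $V$ at $\xi$ is a compact toric orbifold, which we give its complex orientation. For $\delta>0$ put
\begin{equation}\label{D}
D=\{(z,v)\in\liet_\CC\times\lieg^{2g}:\ |z|\le\delta,\ |v_{\liet}|\le1,\ \mu_T(v)=\xi\}.
\end{equation}
Then $D/T$ is a compact oriented orbifold with boundary, of the same dimension as $\lieg^{2g}$. A continuous $T$-equivariant map $F:D\to\lieg^{2g}$ without zeros on $\partial D$ therefore has an Euler number $e(F)\in\mathbb Q$, obtained by evaluating the pullback of the equivariant Thom class on $D/T$. It is invariant under homotopy through such maps, and vanishes if $F$ has no zeros. If the zeros form finitely many orbits, it is the sum of their local degrees, each divided by the order of the stabiliser in $T/Z(G)$.

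By a {\em basis} we shall mean a set $B$ of positive roots which is a basis of $\liet^*$. Let $C(B)$ be the cone it generates, and let $i(B)$ be the index in the root lattice of the lattice it generates.

\begin{prop}\label{euler}
For each $\alpha>0$ let $A_\alpha$ be a continuous function from a neighbourhood of $0\in\CC$ to the complex $2g\times2g$ matrices. Suppose that $A_\alpha(\zeta)$ is invertible for $\zeta\neq0$, and that its determinant has winding number $s_\alpha$ about $0$. Let $A(z)$ act on $v_\alpha$ by $A_\alpha(\alpha(z))$ and on $v_\liet$ by a fixed map of positive determinant. If $\delta$ is small then all zeros of $(z,v)\mapsto A(z)v$ in $D$ have $z=0$ and $v_\liet=0$, and its Euler number is
\begin{equation}\label{N}
N(\xi)=\sum_{B:\ \xi\in C(B)}\frac1{i(B)}\prod_{\alpha\in B}s_\alpha .
\end{equation}
\end{prop}

\begin{pf}
At a zero we have $v_\liet=0$, and $\alpha(z)=0$ for all $\alpha$ in the support of $v$, so $z=0$.

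Choose $\kappa>0$ so small that $|z|<\delta$ whenever $|\alpha(z)|\le\kappa$ for all $\alpha$ in some basis. Call a matrix function on a fixed disc about $0$ {\em admissible} if it is invertible for $|\zeta|\ge\kappa$. Any choice of admissible functions $A_\alpha$ gives a map without zeros on $\partial D$. Since the determinant identifies $\pi_1GL(2g,\CC)$ with $\ZZ$, two admissible functions with the same winding number are homotopic through admissible functions. We may therefore take
\begin{equation}\label{model}
A_\alpha(\zeta)=\diag\bigl((\zeta-c_\alpha)^{[s_\alpha]},1,\dots,1\bigr),\qquad |c_\alpha|<\kappa,
\end{equation}
where $\zeta^{[s]}$ means $\zeta^s$ if $s\ge0$ and $\bar\zeta^{-s}$ if $s<0$. We choose the $c_\alpha$ so that the equations $\alpha(z)=c_\alpha$ are inconsistent for every linearly dependent set of positive roots.

At a zero $(z,v)$ the support of $v$ is now a basis $B$ with $\xi\in C(B)$ and $s_\alpha\neq0$ for $\alpha\in B$, and only the first coordinate of each $v_\alpha$ can be nonzero. Every such basis gives exactly one orbit of zeros, whose stabiliser has order $i(B)$. The other coordinates on $V$ form a positively oriented orbifold chart on the toric quotient, and on them $A(z)$ is invertible and complex linear. The functions $\alpha(z)-c_\alpha$ for $\alpha\in B$ are complex coordinates on $\liet_\CC$. Hence the local degree is $\prod_{\alpha\in B}s_\alpha$.
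\end{pf}

\begin{rem}\label{laplace}
Normalise the measure on $\liet^*$ by the root lattice. For $u$ in the positive Weyl chamber the integral of $e^{-\xi(u)}$ over $C(B)$ is $i(B)/\prod_{\alpha\in B}\alpha(u)$, so
$$\int_{\liet^*}N(\xi)e^{-\xi(u)}\,d\xi=\sum_B\prod_{\alpha\in B}\frac{s_\alpha}{\alpha(u)} .$$
In other words $N(\xi)$ is the residue of the right hand side in the sense of \cite{JK}. In particular this rational function is nonzero if and only if $N(\xi)\ne0$ for some generic $\xi$.
\end{rem}

\section{Knot groups and their representations}

\subsection{Seifert surfaces}
Choose a Seifert surface $\Sigma$ for $K$, of genus $g\ge1$, such that cutting the knot exterior along $\Sigma$ gives a handlebody $W$. (Any Seifert surface acquires this property when it is tubed along a system of tunnels for its complement.) If $m$ is a meridian and $i_\pm:\pi_1\Sigma\to\pi_1W$ are induced by the two sides of $\Sigma$, then
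\begin{equation}\label{hnn}
\pi=\langle\,\pi_1W,\ m\ :\ m\,i_+(\gamma)\,m^{-1}=i_-(\gamma)\ \text{ for }\gamma\in\pi_1\Sigma\,\rangle .
\end{equation}
We take the base point on $\partial\Sigma$, so that $i_+(\partial\Sigma)=i_-(\partial\Sigma)$. Choose free generators $\gamma_1,\dots,\gamma_{2g}$ of $\pi_1\Sigma$ with $\partial\Sigma=\prod_j[\gamma_{2j-1},\gamma_{2j}]$, and free generators $y_1,\dots,y_{2g}$ of $\pi_1W$ which are dual to them under linking. In homology
$$i_+(\gamma_j)=\sum_kS_{jk}y_k,\qquad i_-(\gamma_j)=\sum_kS_{kj}y_k,$$
where $S$ is a Seifert matrix. Up to sign $J=S-S^t$ is the standard symplectic matrix, so $J^2=-1$. We have $\Delta(t)=\det(tS-S^t)$; thus $\Delta(1)=1$ and $\Delta(-1)$ is odd.

For $|\omega|=1$ the Levine--Tristram signature $\sigma(\omega)$ is the signature of the Hermitian matrix
$$M(\omega)=(1-\omega)S+(1-\bar\omega)S^t=(\bar\omega-1)(\omega S-S^t)$$
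(see \cite{Conway}), and we set
$$s(\omega)=\tfrac12\lim_{\theta\to0^+}\bigl(\sigma(\omega e^{i\theta})-\sigma(\omega e^{-i\theta})\bigr).$$
Then $s(\bar\omega)=-s(\omega)$, and $s(\omega)=0$ unless $\Delta(\omega)=0$. By considering the sign of $\det M$ one sees that $s(\omega)$ has the same parity as the multiplicity of $\omega$ as a root of $\Delta$.

\subsection{Auxiliary parameters}
A small $v=(v_1,\dots,v_{2g})\in\lieg^{2g}$ defines a representation of $\pi_1W$ by $y_k\mapsto\exp v_k$. Let $a(v),b(v)\in\lieg^{2g}$ be the logarithms of its values on the $i_+(\gamma_j)$ and the $i_-(\gamma_j)$ respectively. These maps are $G$-equivariant and real analytic, with
$$a(v)=Sv+O(|v|^2),\qquad b(v)=S^tv+O(|v|^2).$$
Fix $x\in T$. By (\ref{hnn}), for $X\in\liet$ the representation extends to $\pi$ with $m\mapsto x\exp X$ if and only if
\begin{equation}\label{rep}
\Ad(x\exp X)\,a(v)=b(v).
\end{equation}

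These equations are not independent. For $\eta\in\liet$ and small $w\in\lieg^{2g}$ let
$$f_\eta(w)=\pm\Bigl\langle\eta,\ \log\prod_{j=1}^g[\exp w_{2j-1},\exp w_{2j}]\Bigr\rangle .$$
This function is $T$-invariant, and because $i_+(\partial\Sigma)=i_-(\partial\Sigma)$ it satisfies
\begin{equation}\label{cons}
f_\eta(a(v))=f_\eta(b(v)).
\end{equation}
Its leading term is $\pm\sum_j\langle[\eta,w_{2j-1}],w_{2j}\rangle$, so we can choose the sign to make
\begin{equation}\label{grad}
\nabla f_\eta(w)=(J\otimes\ad\eta)\,w+O(|\eta||w|^2).
\end{equation}
Let $\Psi_\eta$ be the time one flow of $\nabla f_\eta$, which is defined on a fixed neighbourhood of $0$ for $|\eta|\le1$. For $z=X+i\eta\in\liet_\CC$ we define
$$F(z,v)=\Ad(x\exp X)\,a(v)-\Psi_\eta(b(v)).$$

\begin{lemma}\label{honest}
If $F(X+i\eta,v)=0$ then $\nabla f_\eta(b(v))=0$ and {\rm(\ref{rep})} holds.
\end{lemma}

\begin{pf}
By $T$-invariance and (\ref{cons}) we have $f_\eta(\Psi_\eta(b(v)))=f_\eta(a(v))=f_\eta(b(v))$. A function increases strictly along its nonconstant gradient lines, so $b(v)$ is a stationary point of the flow.
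\end{pf}

\subsection{The linear part}
We have $F(z,v)=A(z)v+O(|v|^2)$ uniformly in $z$, where $A(z)$ acts on $v_\liet$ by $J$ and on $v_\alpha$ by $A_\alpha(\alpha(z))$ with
\begin{equation}\label{A}
A_\alpha(\theta+i\tau)=\omega e^{i\theta}S-e^{i\tau J}S^t,\qquad\omega=x^\alpha .
\end{equation}

\begin{lemma}\label{wind}
The matrix $A_\alpha(\zeta)$ is invertible for small $\zeta\ne0$, and its determinant has winding number $s(x^\alpha)$ about $0$.
\end{lemma}

\begin{pf}
We may assume that $\Delta(\omega)=0$, so that $\omega\ne1$. With $\zeta=\theta+i\tau$ we can write
$$(\bar\omega e^{-i\theta}-1)A_\alpha(\zeta)=M(\omega e^{i\theta})+i\tau L(\zeta),$$
where $L$ is continuous and $L(0)=-(\bar\omega-1)JS^t$. If $M(\omega)v=0$ then $Sv=\bar\omega S^tv$, so
\begin{equation}\label{ker}
(\bar\omega-1)S^tv=Jv
\end{equation}
and $L(0)v=v$.

Put $L_t=(1-t)L+t$ for $0\le t\le1$. We claim that $M(\omega e^{i\theta})+i\tau L_t(\zeta)$ is invertible for all $t$ when $\zeta\neq0$ is small. A unit vector $v$ in its kernel would be close to $\ker M(\omega)$, so that $\operatorname{Re}\langle L_t(\zeta)v,v\rangle>0$. The imaginary part of $\langle(M+i\tau L_t)v,v\rangle=0$ then gives $\tau=0$. Hence $\Delta(\omega e^{i\theta})=0$, which forces $\theta=0$, and the claim follows.

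The winding number is therefore that of $\prod_k(\lambda_k(\theta)+i\tau)$, where $\lambda_1(\theta)\le\dots\le\lambda_{2g}(\theta)$ are the eigenvalues of $M(\omega e^{i\theta})$. The $k$th factor contributes half the change in the sign of $\lambda_k$ at $\theta=0$, and these contributions add up to $s(\omega)$.
\end{pf}

\section{Counting irreducible representations}

\subsection{The general formula}
In this section $x$ is regular. Fix a generic $\xi$ and a small $\delta$, and on the space $D$ defined at (\ref{D}) consider
$$F_\e(z,v)=\e^{-1}F(z,\e v).$$
As $\e\to0$ this converges uniformly to $A(z)v$. By Proposition \ref{euler} and Lemma \ref{wind}, for small $\e$ it has no zeros on $\partial D$ and its Euler number is
\begin{equation}\label{Nx}
N_x(\xi)=\sum_{B:\ \xi\in C(B)}\frac1{i(B)}\prod_{\alpha\in B}s(x^\alpha).
\end{equation}
Moreover its zeros approach the compact subset of $D$ on which $z=0$ and $A(0)v=0$.

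By Lemma \ref{honest} each zero $(X+i\eta,v)$ gives a representation
\begin{equation}\label{slice}
\rho(m)=x\exp X,\qquad\rho(y_k)=\exp\e v_k .
\end{equation}
In fact $\eta=0$ when $\e$ is small. For Lemma \ref{honest} and (\ref{grad}) give $(J\otimes\ad\eta)S^tv=O(\e|\eta|)$, while on the limiting set $S^tv$ has the same support as $v$ by (\ref{ker}), so that $\eta\mapsto(J\otimes\ad\eta)S^tv$ is injective. Thus the zeros of $F_\e$ are exactly the representations of the form (\ref{slice}) with $(X,v)\in D$, and we call $e(F_\e)$ the {\em algebraic number} of such representations.

They are all irreducible. Indeed $x\exp X$ is regular, so the identity component of the centraliser of $\rho$ lies in $T$, and it fixes $v$, whose support spans $\liet^*$.

The bound on $\e$ can be taken to be uniform as $\xi$ varies in a small ball, on which $N_x$ is constant. So if $N_x(\xi)\ne0$, the smooth $T$-invariant function $\mu_T$ maps the irreducible representations near $\rho_x$ with $\rho(m)\in T$ onto a set with nonempty interior. Two such representations can only be conjugate by an element of the normaliser of $T$, so their conjugacy classes form a set of dimension at least $r$. With Remark \ref{laplace} this establishes our main result.

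\begin{theorem}\label{main}
Let $x\in T$ be regular and let $\xi$ be generic. For small $\e>0$ the representations {\rm(\ref{slice})} with $(X,v)\in D$ are irreducible, and their algebraic number is given by {\rm(\ref{Nx})}. If the rational function $R_x$ defined at {\rm(\ref{R})} is not zero, then $\rho_x$ is a limit of irreducible representations, and the conjugacy classes of those in any neighbourhood of $\rho_x$ form a set of dimension at least $r$.
\end{theorem}

There is also a necessary condition, and in many cases the two agree.

\begin{prop}\label{nec}
Let $x$ be regular. If $\rho_x$ is a limit of irreducible representations, then the roots $\alpha$ with $\Delta(x^\alpha)=0$ span $\liet^*$. The converse holds provided that $s(x^\alpha)\ne0$ for all these roots, and that those with $s(x^\alpha)>0$ lie in an open half-space.
\end{prop}

\begin{pf}
If these roots do not span, they are all trivial on some circle $T_1\subseteq T$. Write $v=v'+v''$, where $v'$ is fixed by $T_1$ and $v''$ is orthogonal to the fixed subspace. After conjugation, a representation near $\rho_x$ is given by a small solution $(X,v)$ of (\ref{rep}). Since $A(0)$ is invertible on the second summand, the corresponding component of (\ref{rep}) determines $v''$ uniquely in terms of $X$ and $v'$. By equivariance $v''=0$ solves it, so $T_1$ centralises the representation.

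For the converse choose $u\in\liet$ with $\alpha(u)>0$ whenever $s(x^\alpha)>0$. Each nonzero term of $R_x$ is then positive at $u$, and there is at least one such term.
\end{pf}

\subsection{Special unitary groups}
For $SU(n)$ the positive roots are $e_i-e_j$ with $i<j$, which we regard as edges directed from $i$ to $j$. The bases are the spanning trees on $\{1,\dots,n\}$, and $i(B)=1$. The vector
$$\xi=e_1+\dots+e_{n-1}-(n-1)e_n$$
is generic, since no nonempty proper subset of its coordinates has sum zero. The trees whose cones contain it were determined in \cite[\S3]{JKKW}: they are those in which every vertex other than $n$ has an outgoing edge. To see this, remove an edge from a tree and let $I$ be the component not containing $n$. The coefficient of that edge in $\xi$ is $|I|$ if it points out of $I$, and $-|I|$ otherwise. So these trees are obtained by choosing independently, for each $i<n$, one edge from $i$ to some $j>i$, and the sum (\ref{Nx}) factorises.

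\begin{theorem}\label{sun}
Let $x=\diag(x_1,\dots,x_n)\in SU(n)$ have distinct eigenvalues. Then for $\xi$ as above
\begin{equation}\label{prod}
N_x(\xi)=\prod_{i=1}^{n-1}\ \sum_{j>i}s(x_i/x_j).
\end{equation}
If this product is nonzero for some ordering of the eigenvalues, then $\rho_x$ is a limit of irreducible $SU(n)$ representations.
\end{theorem}

\begin{rem}
Nothing is lost by using this particular $\xi$. For a tree rooted at $n$ in which $i$ has parent $p(i)$, Greene's identity \cite{Greene} expresses $\prod_{i<n}(u_i-u_{p(i)})^{-1}$ as the sum of $\prod_{k<n}(u_{i_k}-u_{i_{k+1}})^{-1}$ over the orderings $i_1,\dots,i_n$ in which each vertex precedes its parent. Summing over trees writes $R_x$ as a combination of these last fractions, whose coefficients are the products (\ref{prod}) for the corresponding orderings. So if $R_x\ne0$ then one of the products is nonzero.
\end{rem}

\section{Representations with dense image}

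We shall use the following fact \cite[Theorem 2.1]{BG}: there is a neighbourhood of $0$ in $\lieg$ such that, if finitely many of its elements generate $\lieg$ as a Lie algebra, then their exponentials generate a dense subgroup of $G$.

Suppose that zeros of $F_\e$ converge to $(0,v)$ along a sequence $\e\to0$, and let $\liel$ be the Lie algebra generated by all the $\Ad(x^j)v_k$. Since
$$\rho(m^jy_km^{-j})=\exp\bigl(\e\Ad(x\exp X)^jv_k\bigr)$$
for the representation (\ref{slice}), and generating $\lieg$ is an open condition, these representations eventually have dense image provided that $\liel=\lieg$.

To recognise $\liel$ we allow $x$ to be singular, with centraliser $H$, and write $\lieg^{2g}=\lieh^{2g}\oplus V$, where $V$ now involves only the positive roots with $x^\alpha\neq1$. In the two cases considered below, the complex structure $I$ on $\lieh^\perp$ given by the positive roots commutes with the action of $\lieh$. There is then a moment map $\mu:V\to\lieh$, defined using the real inner product by $\langle\mu(v),Y\rangle=\langle Yv,Iv\rangle$. It is $\mu_T$ when $x$ is regular.

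\begin{lemma}\label{gen}
Let $v\in V$, and suppose that $x^\alpha x^\beta\ne1$ for all $\alpha,\beta$ in its support. Suppose also that $\mu(v)=\xi$ lies in $\liet$ and that the roots take distinct values on $\xi$. Then $\liel$ contains $\lieg_\alpha$ for every $\alpha$ in the support of $v$.
\end{lemma}

\begin{pf}
By the first hypothesis there is a real polynomial taking the value $i$ at $x^\alpha$ for every $\alpha$ in the support. As $\liel$ is invariant under $\Ad(x)$, it follows that $Iv_k\in\liel$. For the same reason $\liel$ is preserved by projection onto $\lieh$. The projection of $\sum_k[v_k,Iv_k]$ is $\mu(v)$, so $\xi\in\liel$. Since $\ad\xi$ separates the root planes, $\liel$ contains each one in which some $v_k$ has a nonzero component.
\end{pf}

Note that a set of roots of $SU(n)$ which spans $\liet^*$ forms a connected graph, so that its root planes generate $\mathfrak{su}(n)$.

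\subsection{Regular holonomy}

\begin{theorem}\label{dense}
Suppose that $s(\omega)\ne0$ for some $\omega$ which is not a root of unity. Then $\pi$ has a representation with dense image in $SU(n)$ for every $n\geq 2$. If in addition $\Delta(\omega^k)\ne0$ for all $k\ge2$, then $\pi$ has a representation with dense image in every compact connected semisimple group $G$. Such an $\omega$ exists whenever $\Delta$ is square-free and has a root on the unit circle which is not a root of unity.
\end{theorem}

\begin{pf}
After replacing $\omega$ by its highest power at which $s$ is nonzero, we have $s(\omega^k)=0$ for $k\ge2$. Choose $x$ with $x^\alpha=\omega$ for every simple root $\alpha$. Then $x^\alpha=\omega^k$ for a root of height $k$, so $x$ is regular and $x^\alpha x^\beta\ne1$ for all positive $\alpha,\beta$. Only the basis of simple roots contributes to (\ref{Nx}), and $N_x(\xi)=s(\omega)^r\neq0$ for generic $\xi$ in its cone.

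Take such a $\xi$ on which the roots have distinct values, and let $(0,v)$ be a limit of zeros of $F_\e$. The support of $v$ spans $\liet^*$, and $\Delta(x^\alpha)=0$ for every $\alpha$ in it. Under the additional hypothesis it is therefore the set of simple roots. In both cases Lemma \ref{gen} gives $\liel=\lieg$. For the last statement take the highest power of the given root at which $\Delta$ vanishes.
\end{pf}

\subsection{Repeated eigenvalues}
If all the roots of $\Delta$ on the unit circle are roots of unity, Proposition \ref{nec} shows that regular elements of $SU(n)$ are of no use for large $n$. We then have to work with the nonabelian group $H$, and our count will be modulo $2$.

Suppose that $\Delta$ has a root of odd multiplicity on the unit circle, and let $O$ consist of all such roots together with $1$. This finite set is not a group, since otherwise it would contain a root of unity of prime order, contradicting $\Delta(1)=1$. So there are $\omega_1,\omega_2\in O\setminus\{1\}$ with $\omega_1\omega_2\notin O$. Thus $s(\omega_1)$ and $s(\omega_2)$ are odd and $s(\omega_1\omega_2)$ is even.

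Given $n\ge3$, write $n=p+q+1$ with $p=q$ or $p=q-1$. Let $x\in SU(n)$ consist of three scalar blocks of sizes $p,q,1$, whose successive ratios are $\omega_1$ and $\omega_2$. Then $H=S(U(p)\times U(q)\times U(1))$. The positive roots occurring in $V$ are of three types, one for each pair of blocks, with $x^\alpha$ equal to $\omega_1$, $\omega_2$ and $\omega_1\omega_2$ respectively. The moment map $\mu$ is proper because $\mu_T$ is. Let
$$E=\operatorname{Hom}(\CC^q,\CC^p)\oplus\CC^q\subset V$$
be the $H$-invariant subspace given by the first coordinate of $v_\alpha$ for each $\alpha$ of the first two types.

A general point $(Z,w)\in E$ is fixed only by scalars, because $Z$ is surjective, $Z^*Z$ has distinct eigenvalues, and $w$ is orthogonal to none of its eigenvectors. Hence $\mu(E)$ has nonempty interior. We can therefore choose $\xi\in\liet\cap\mu(E)$ which is a regular value of $\mu$ on $V$ and on which the roots take distinct values. Stabilisers in $H$ of points of $\mu^{-1}(H\xi)$ are finite, and so by Schur's lemma consist of scalars. The quotient $(E\cap\mu^{-1}(\xi))/T$ has dimension
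$$2pq+2q-(p^2+q^2)-(p+q)=(q-p)-(q-p)^2=0 .$$
It is a single point, since a proper moment map on a connected manifold has connected fibres \cite{LMTW}.

We now replace (\ref{D}) by
$$D=\{(z,v)\in\liet_\CC\times\lieg^{2g}:\ |z|\le\delta,\ |v_\lieh|\le1,\ \mu(v)\in H\xi\},$$
where $\mu$ is applied to the component of $v$ in $V$. The normaliser $N_H$ of $T$ in $H$ acts on $D$, freely modulo scalars, and $F$ is $N_H$-equivariant. The manifold $D/N_H$ has the same dimension as $\lieg^{2g}$. Supports still span $\liet^*$, so as before $A(z)v$ vanishes only where $z=0$ and $v_\lieh=0$. Hence for small $\e$ the maps $F_\e$ and $A(z)v$ have the same Euler number in $\ZZ/2$ on $D/N_H$.

\begin{lemma}\label{modtwo}
This Euler number is $1$.
\end{lemma}

\begin{pf}
We first show that it depends only on the parities of the three winding numbers. Let $\kappa$ be as in the proof of Proposition \ref{euler}, let $Y$ be the product of a disc in $\CC$ with $\CC^{2g}$, and let $Y'\subset Y$ be given by $|\zeta|>\kappa$ and $w\ne0$. The circle acts on the second factor. An admissible function $A_\alpha$ defines a class $c\in H^{4g}_{U(1)}(Y,Y';\ZZ/2)$, the pullback of the Thom class under $(\zeta,w)\mapsto A_\alpha(\zeta)w$. Using (\ref{model}), and writing $[f]$ for the pullback of the Thom class of $\CC$ under $f$, we find
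$$c=([w_1]+s_\alpha[\zeta])\,[w_2]\cdots[w_{2g}],$$
which depends only on the parity of $s_\alpha$.

If there are $k$ roots of a given type, then $N_H$ acts on the corresponding pairs $(\alpha(z),v_\alpha)$ through the wreath product $U(1)\wr S_k$. Steenrod's external power \cite[Chapter VII]{SE} takes $c$ to a class on $(Y,Y')^k$ which is equivariant for this group. The operation is natural, and takes the Thom class of a representation to the Thom class of its $k$th power. So the pullback to $D$ of the Thom class of $\lieg^{2g}$ is the product of three such external powers with the Thom class of $\lieh^{2g}$. This identity holds relative to $\partial D$, since at each point of $\partial D$ either $v_\lieh\ne0$ or some $(\alpha(z),v_\alpha)$ lies in $Y'$. The assertion about parities follows.

We may therefore take $A_\alpha(\zeta)=\diag(i\zeta,1,\dots,1)$ for the first two types and $A_\alpha=1$ for the third. The component of the resulting map in $E$ is the case $t=0$ of
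\begin{equation}\label{pert}
(X-t\mu(v))\,v_E+I\eta\,v_E ,
\end{equation}
and its other components vanish exactly when $v\in E$. For $Y_1,Y_2\in\lieh$ we have
$$2\langle Y_1v,IY_2v\rangle=\langle\mu(v),[Y_1,Y_2]\rangle,$$
so when $v\in E$ the two terms of (\ref{pert}) are orthogonal. As stabilisers are finite, the zeros are given by $v\in E$, $\eta=0$ and $X=t\mu(v)$. For small $t\geq0$ they avoid $\partial D$. For $t>0$ they have $\mu(v)\in\liet$, so modulo $N_H$ they form the single point $(E\cap\mu^{-1}(\xi))/T$.

Finally this zero is nondegenerate. At a representative with $\mu(v)=\xi$, a vector $(\dot X+i\dot\eta,\dot v)$ in the kernel of the derivative has $\dot v$ tangent to $E\cap\mu^{-1}(H\xi)=Hv$, say $\dot v=Y_1v$, and
$$(\dot X-t[Y_1,\xi])\,v+I\dot\eta\,v=0 .$$
The two terms are again orthogonal, because $\dot\eta$ commutes with $\xi$. Thus $\dot\eta=0$ and $\dot X=t[Y_1,\xi]$. The two sides of the last equation lie in $\liet$ and $\liet^\perp$, so $\dot X=0$ and $Y_1\in\liet$. The kernel is therefore the tangent space to the $T$-orbit.
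\end{pf}

So $F_\e$ has zeros for all small $\e$, and they give representations by Lemma \ref{honest}. Let $(0,v)$ be a limit of such zeros. Conjugating $v$ by $H$, which merely conjugates $\liel$, we may assume that $\mu(v)=\xi$. For $\alpha$ in the support of $v$, the number $x^\alpha$ is a root of $\Delta$ and is one of $\omega_1,\omega_2,\omega_1\omega_2$. No product of two such numbers is $1$, because $\Delta(\pm1)\neq0$ and $\omega_1\omega_2\notin O=O^{-1}$. Lemma \ref{gen} now gives $\liel=\mathfrak{su}(n)$. When $n=2$ the same conclusion follows from Theorem \ref{main} with $x^\alpha=\omega_1$. This completes the proof of the following theorem.

\begin{theorem}\label{odd}
If the Alexander polynomial of $K$ has a root of odd multiplicity on the unit circle, then $\pi$ has a representation with dense image in $SU(n)$ for every $n\ge2$.
\end{theorem}

\section{The case when $G$ is $SU(3)$}

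Let $x\in SU(3)$ be regular. Put $\beta_1=e_1-e_2$, $\beta_2=e_2-e_3$, $\beta_3=e_3-e_1$ and $\omega_j=x^{\beta_j}$, and suppose that $\Delta$ is square-free. If at most one $\omega_j$ is a root of $\Delta$, then $\rho_x$ is not a limit of irreducible representations by Proposition \ref{nec}. If at least two are roots then the same proposition shows that it is such a limit, with one possible exception:
\begin{equation}\label{cyc}
s(\omega_1)=s(\omega_2)=s(\omega_3)=\pm1 .
\end{equation}
In this case $R_x=0$, because $\beta_1+\beta_2+\beta_3=0$. We shall see that the exception is genuine.

\subsection{An obstruction}
Assume (\ref{cyc}), and suppose that $K$ is fibred with fibre $\Sigma$. Then $S$ is invertible and we can use $w=a(v)$ as a coordinate. The monodromy acts by $b\circ a^{-1}$, with linear part $P=S^tS^{-1}$, and (\ref{rep}) becomes
\begin{equation}\label{fix}
\Ad(\exp X)\,w=\Theta(w),\qquad\Theta=\Ad(x)^{-1}\circ b\circ a^{-1}.
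\end{equation}
Let $\Theta_1$ and $\Theta_2$ be the linear and quadratic parts of $\Theta$. As $P$ has distinct eigenvalues, $\lieg^{2g}$ is the direct sum of the $T$-invariant subspaces $U=\ker(\Theta_1-1)$ and $U'=\operatorname{im}(\Theta_1-1)$. The space $U$ consists of three complex lines, of weights $\beta_j$, spanned by vectors $u_j\in\CC^{2g}$ with $Pu_j=\omega_ju_j$. Let $c=(c_1,c_2,c_3)$ be the corresponding coordinates on $U$.

By the implicit function theorem, the component of (\ref{fix}) in $U'$ has a unique small solution $w=c+w'(X,c)$, which is analytic and equivariant with $w'=O(|c|^2)$. A monomial of weight $\beta_1$ in the $c_j$ and $\bar c_j$ is divisible either by $c_1$ or by $\bar c_2\bar c_3$. So with $\theta_j=\beta_j(X)$ the remaining equations are
\begin{equation}\label{red}
(e^{i\theta_1}-1)\,c_1=(\nu_1+o(1))\,\bar c_2\bar c_3+O(|c|^2)\,c_1
\end{equation}
and its cyclic permutations, as $(X,c)\to0$. Here $\nu_1\bar c_2\bar c_3$ is the $u_1$ component of $\Theta_2(c)$.

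\begin{lemma}\label{obs}
We have $\nu_1=\nu_2=\nu_3$. If their common value $\nu$ is not zero, then $\rho_x$ is not a limit of irreducible representations.
\end{lemma}

\begin{pf}
By (\ref{cons}) we have $f_\eta\circ\Theta=f_\eta$. The terms of degree two show that $\Theta_1$ preserves the Hessian $Q_\eta$ of $f_\eta$, so that $U$ and $U'$ are $Q_\eta$-orthogonal. They also show that $P$ preserves the Hermitian form $\langle iJ\cdot,\cdot\rangle$ on $\CC^{2g}$. Hence $\langle iJ\cdot,u_j\rangle$ is a left eigenvector of $P$ for the simple eigenvalue $\omega_j$, and we may take the $u_j$ to be scaled so that $\langle iJu_j,u_j\rangle=\epsilon_j=\pm1$. To first order the small eigenvalue of $\omega_je^{i\theta}-e^{i\tau J}P$ is then $i\omega_j(\theta+i\epsilon_j|u_j|^2\tau)$. Comparing with (\ref{A}) and Lemma \ref{wind} gives $\epsilon_j=s(\omega_j)$, so the $\epsilon_j$ are equal.

The terms of degree three give $Q_\eta(c,\Theta_2(c))=0$ for $c\in U$; that is,
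$$\sum_j\beta_j(\eta)\operatorname{Re}(\nu_j\bar c_1\bar c_2\bar c_3)=0$$
for all $\eta$ and $c$. The only relation among the $\beta_j$ is that their sum is zero, so the $\nu_j$ are equal.

Now let $\nu\ne0$, and consider an irreducible representation close to $\rho_x$. At most one $c_j$ vanishes, since otherwise $c$ and $w$ would be fixed by a circle in $T$. By (\ref{red}) it follows that none vanishes. Dividing by $c_j$ gives
$$i\theta_j=(\nu+o(1))\,\bar c_1\bar c_2\bar c_3\,|c_j|^{-2}+O(|c|^2).$$
Since $\theta_1+\theta_2+\theta_3=0$ we obtain $|c_1c_2c_3|\sum_j|c_j|^{-2}=O(|c|^2)$. But the left hand side is at least $\max_j|c_j|$, which is a contradiction for small $c$.
\end{pf}

\subsection{An example}
The torus knots of types $(2,3)$, $(2,5)$ and $(3,5)$ are fibred, and their Alexander polynomials are the cyclotomic polynomials of orders $6$, $10$ and $15$. Take
$$\omega_1=e^{2\pi i/6},\qquad\omega_2=e^{2\pi i/10},\qquad\omega_3=e^{22\pi i/15},$$
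whose product is $1$. Let $K_0$ be the connected sum of the three knots, each replaced by its mirror image if necessary so that $s(\omega_j)=1$ for all $j$.

For $K_0$ the representation $\rho_x$ is a limit of irreducible ones. Indeed by \cite{FK} we can deform it on the first summand so that it becomes irreducible on the first two coordinates of $\CC^3$, and on the second summand so that it becomes irreducible on the last two. These deformations prescribe only $\theta_1$ and $\theta_2$ respectively, so they can be made to agree on the meridian. We keep the representation abelian on the third summand.

Now compose the monodromy of $K_0$ with an element $\chi$ of the Torelli group of $\Sigma$. The resulting open book is a homology sphere, since $P$ is unchanged, and its binding $K_1$ has the same Seifert matrix $S=(1-P)^{-1}J$. By Johnson's theorem \cite{Johnson}, for any $d_1,d_2,d_3\in H_1(\Sigma;\ZZ)$ we can choose $\chi$ so that its image under the Johnson homomorphism is $d_1\wedge d_2\wedge d_3$. Regarding $w$ as a linear map $H_1(\Sigma)\to\lieg$, this means that $\chi$ acts by
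$$w(\gamma)\ \mapsto\ w(\gamma)\pm\sum_{\rm cyclic}(\gamma\cdot d_1)\,[w(d_2),w(d_3)]+O(|w|^3).$$
For $w=c\in U$ the component of $[w(d_2),w(d_3)]$ of weight $\beta_1$ is a fixed nonzero multiple of
$$\bar c_2\bar c_3\bigl(\bar u_2(d_2)\bar u_3(d_3)-\bar u_3(d_2)\bar u_2(d_3)\bigr).$$
The $u_1$ component of the functional $\gamma\mapsto\gamma\cdot d_1$ is found by applying $\langle iJ\cdot,u_1\rangle$, and is a fixed nonzero multiple of $\bar u_1(d_1)$. Hence $\nu$ changes by a nonzero multiple of $\det(\bar u_i(d_j))$. The $u_i$ are linearly independent, so we can choose the $d_j$ to make $\nu\ne0$ for $K_1$. Lemma \ref{obs} then gives our last result.

\begin{theorem}\label{sharp}
There are fibred knots $K_0$ and $K_1$ in homology spheres with the same Seifert matrix, and a regular $x\in SU(3)$ for which every $x^\alpha$ is a simple root of their Alexander polynomial, such that $\rho_x$ is a limit of irreducible $SU(3)$ representations for $K_0$ but not for $K_1$.
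\end{theorem}

\end{document}
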